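# K-theory of operator systems: comparison with the C\*-envelope and recovery from spectral truncations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine van Suijlekom's K-groups for every unital operator system: they are the K-groups of the C\*-envelope, and the isomorphism comes from a weak homotopy equivalence. The finer monoid of hermitian forms agrees with that of the envelope for hyperrigid systems, but not in general. For an irreducible system in $M_n(\mathbb C)$, hermitian forms of size $m\ge 2n-1$ are classified by their signature, and this bound is optimal up to a factor of about two. In particular, the K-groups cannot detect the topology of a spectrally truncated space. We construct a metric version that does. It recovers the K-groups of a closed manifold, including torsion, at every sufficiently large finite cutoff.

## 1. Introduction

All operator systems are unital. Let $E$ be an operator system generating a C\*-algebra $A$. Put
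$$G_m(E)=M_m(E)\cap GL_m(A),\qquad H_m(E)=\{x\in G_m(E):x=x^*\}.$$
For $A=C^*_{\rm env}(E)$, van Suijlekom [S1, S2, S3] defines
$$\mathcal V_0(E,m)=\pi_0H_m(E),\qquad \mathcal V_1(E,m)=\pi_0G_m(E).$$
We follow the conventions of [S3]. The direct limits $\mathcal V_p(E)$ under $x\mapsto x\oplus1$ are abelian monoids, and $K_p(E)$ is the Grothendieck group of $\mathcal V_p(E)$. For $E=A$ this is ordinary K-theory, and the negative spectral projection identifies $\mathcal V_0(A)$ with the Murray–von Neumann monoid.

The theory was designed to refine C\*-algebraic K-theory and to apply to the spectral truncations $PAP$ of [CS]. This raises two questions. When do the invariants differ from those of the envelope? Can the K-theory of $A$ be read off from a truncation?

### Previous results

The groups $K_p(E)$ are Morita invariant and formally periodic [S1, S2]. The paper [S3] computes the invariants of Toeplitz, Fejér–Riesz and graph operator systems, by a different method in each case. They agree with those of the envelope, except for $\mathcal V_1(E,m)$ of the Fejér–Riesz systems. The paper [S4] exhibits further differences at $m=1$ and proposes the study of higher homotopy groups. I know of no general comparison theorem.

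On the second question, the spectral localizer [LS] computes individual index pairings from a truncation, but not the K-groups themselves.

### New results

Let $G_\infty(E)$ and $H^+_\infty(E)$ be the direct limits of $G_m(E)$ and $H_m(E)$ under $x\mapsto x\oplus 1$. Let $H^\pm_\infty(E)$ be the direct limit of $H_{2m}(E)$ under $x\mapsto x\oplus J$, where $J=\operatorname{diag}(1,-1)$.

**Theorem A.** *For every operator system $E$ generating $A$, the inclusions*
$$G_\infty(E)\to G_\infty(A),\qquad H^\pm_\infty(E)\to H^\pm_\infty(A)$$
*are weak homotopy equivalences. Consequently $\mathcal V_1(E)$ is a group, and the inclusion into the envelope induces isomorphisms*
$$K_p(E)\cong K_p(C^*_{\rm env}(E)),\qquad p=0,1.$$

Thus Bott periodicity holds for all operator systems: $\pi_jG_\infty(E)\cong K_{j+1}(A)$ and $\pi_jH^\pm_\infty(E)\cong K_j(A)$.

The monoid $\mathcal V_0(E)$ is more delicate. Call $E$ *hyperrigid* in $A$ if every unital representation $\pi$ of $A$ is the only unital completely positive (ucp) extension of $\pi|_E$ [Arv]. In that case $A=C^*_{\rm env}(E)$.

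**Theorem B.**

1. *$E$ is hyperrigid in $A$ if and only if the elements $a-bd^{-1}b^*$ are dense in $A_{sa}$, where $k\ge1$, $a\in E_{sa}$, $b\in M_{1,k}(E)$, and $d\in M_k(E)$ is positive and invertible.*
2. *If $E$ is hyperrigid, then $H^+_\infty(E)\to H^+_\infty(A)$ is a weak homotopy equivalence. In particular $\mathcal V_0(E)\cong\mathcal V_0(A)$.*
3. *In general, $\mathcal V_0(E)\to\mathcal V_0(C^*_{\rm env}(E))$ need be neither surjective nor injective.*

Part 2 applies whenever the unitaries in $E$ generate $A$. It also applies whenever the envelope is finite-dimensional. Indeed, the envelope has a faithful representation with the unique extension property [DM], and this property passes to subrepresentations and direct sums [Arv]. So all the differences found in [S4] disappear on stabilization.

The next theorem needs no stabilization. Let $q(x)$ be the number of negative eigenvalues of a hermitian matrix $x$.

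**Theorem C.** *Let $E\subset M_n(\mathbb C)$ be an irreducible operator system. Then $q:\mathcal V_0(E,m)\to\{0,\dots,nm\}$ is a bijection in each of the following cases:*

- *(a) $m\ge 2n-1$;*
- *(b) $m$ is arbitrary, and $E\xi=\mathbb C^n$ for every $\xi\neq0$;*
- *(c) $m$ is arbitrary, and $E$ is the operator system of a connected graph.*

*For each $n\ge4$ there is an irreducible $E\subset M_n(\mathbb C)$ for which the conclusion fails for all $m\le n-3$.*

Case (b) includes $PC(M)P$, where $M$ is any closed connected Riemannian manifold and $P$ projects onto the span of finitely many Laplace eigenfunctions. Cases (b) and (c) therefore contain the Toeplitz and graph theorems of [S3].

By Theorem A, every finite-rank truncation has $K_1=0$ and $K_0=\mathbb Z^c$, where $c$ counts the simple summands of its envelope. To recover the lost topology we use the metric. In Section 5 we define groups $K_p^{r,s,R}(E,L)$ that depend only on the matrix order of $E$, its unit, a Lipschitz seminorm $L$, and three scale parameters. The remaining terms in the next theorem are also defined there.

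**Theorem D.** *Let $(A,L)$ be a compact quantum metric space with $K_p(A)$ finitely generated. Choose $r$, then $s$, then $R$ sufficiently large, depending only on $(A,L)$. Then every approximating sequence $(E_\nu,L_\nu)$ satisfies*
$$K_p^{r,s,R}(E_\nu,L_\nu)\cong K_p(A)\qquad\text{for all large }\nu.$$
*Without finite generation, the left side embeds in $K_p(A)$, and the parameters can be chosen so that its image contains any given finitely generated subgroup.*

This applies to truncations of all closed manifolds with the quotient seminorm, and to Dirac truncations of tori with the seminorm $\|[PDP,\cdot\,]\|$. The parameters come from compactness and are not explicit.

### Sources of the ideas

Linearization goes back to Higman [Hi] and Atiyah–Bott [AB]; for a self-adjoint version see [An]. Theorem B(1) is modelled on the relation between the Choquet and dilation orders in [DaK].

Theorem C is an eigenvalue non-crossing theorem in the style of von Neumann and Wigner. Case (b) is related to Eisenbud's 1-generic matrices [Ei]. That every signature occurs for sufficiently large $m$ can also be deduced from [HKV]; see also [KV]. Part (a) adds connectedness and a linear bound.

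Theorem D uses the persistence idea of quantitative K-theory [OY] and the Lipschitz control of [R2].

## 2. Proof of Theorem A

We treat three cases together, each given by spaces $X_m$ and a stabilizing block $o$:
$$(X,o)=(G,1),\qquad (H,J),\qquad (H,1).$$
A *pivot* is a matrix $d\in X_k(E)$ that is joined within $X_k(E)$ to a direct sum of copies of $o$. A *Schur complement* is a matrix $a-bd^{-1}c$, where $a,b,c$ have entries in $E$ and $d$ is a pivot. When $X=H$ we require $a=a^*$ and $c=b^*$.

**Proposition 2.1.** *Suppose that, for every $m$, the Schur complements of size $m$ are dense in $M_m(A)$, or in $M_m(A)_{sa}$ when $X=H$. Then the inclusion $X_\infty(E)\to X_\infty(A)$ of direct limits under $x\mapsto x\oplus o$ is a weak homotopy equivalence.*

*Proof.* Compact subsets of the direct limits lie in a finite stage. So it suffices to show that every map
$$f:(D^j,\partial D^j)\to(X_m(A),X_m(E)),\qquad j\ge0,$$
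after adding copies of $o$, is homotopic as a map of pairs to a map with entries in $E$.

Fix $0<\epsilon<\min_t\|f(t)^{-1}\|^{-1}$. Choose an open collar $O_0$ of the boundary on which $\|f(t)-f(t/|t|)\|<\epsilon$; omit it if $j=0$. Complete it to a cover by open sets $O_1,\dots,O_N$ that miss the boundary, such that on $O_i$ the map $f$ is within $\epsilon$ of a fixed Schur complement $a_i-b_id_i^{-1}c_i$. Take a subordinate partition of unity $(\rho_i)$ and put
$$a(t)=\rho_0(t)f(t/|t|)+\sum_{i\ge1}\rho_i(t)a_i,\qquad d=d_1\oplus\dots\oplus d_N .$$
Let $b(t)$ be the block row with entries $\sqrt{\rho_i(t)}\,b_i$, and $c(t)$ the block column with entries $\sqrt{\rho_i(t)}\,c_i$.

At each point, $g=a-bd^{-1}c$ is a convex combination of matrices within $\epsilon$ of $f$. On the boundary $g=f$ and $b=c=0$. Hence $f$ is linearly homotopic to $g$ relative to the boundary. Since $d$ is a pivot, $f\oplus o\oplus\dots\oplus o$ is homotopic to $g\oplus d$ as a map of pairs.

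Now consider
$$F_\tau=\begin{pmatrix}g+\tau^2bd^{-1}c&\tau b\\ \tau c&d\end{pmatrix},\qquad 0\le\tau\le1 .$$
Block elimination reduces $F_\tau$ to $g\oplus d$, so $F_\tau$ is invertible. It is self-adjoint when $X=H$, and it is independent of $\tau$ on the boundary. Finally, $F_0=g\oplus d$, while $F_1=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has entries in $E$. ∎

*Proof of Theorem A.* Finite sums of products $x_1\cdots x_l$ with $x_i\in M_m(E)$ are dense in $M_m(A)$. Such a product is the upper right block of $(1-N)^{-1}$, where $N$ has $x_1,\dots,x_l$ on its block superdiagonal and zeros elsewhere. Taking direct sums, every finite sum of products has the form
$$z=\beta u^{-1}\gamma,$$
with $\beta,\gamma$ scalar matrices and $u$ upper unitriangular over $E$. The segment from $1$ to $u$ consists of invertible matrices. So $z$ is a Schur complement in the case $(G,1)$.

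Moreover,
$$z+z^*=\begin{pmatrix}\beta&\gamma^*\end{pmatrix}\begin{pmatrix}0&u^*\\u&0\end{pmatrix}^{-1}\begin{pmatrix}\beta^*\\ \gamma\end{pmatrix}.$$
Deforming $u$ to $1$ shows that the inverted matrix is a pivot in the case $(H,J)$. So the elements $-(z+z^*)$, which are dense in $M_m(A)_{sa}$, are Schur complements. Proposition 2.1 gives both weak equivalences.

Now take $A=C^*_{\rm env}(E)$. On $\pi_0$, the first equivalence is a monoid isomorphism $\mathcal V_1(E)\cong K_1(A)$.

For $K_0$, let $\mathcal W(E)$ be the monoid obtained from $\mathcal V_0(E)$ by inverting $[-1]$. The rule $x\mapsto[x]-m[-1]$ for $x\in H_{2m}(E)$ defines a map $\pi_0H_\infty^\pm(E)\to\mathcal W(E)$. It is onto, since $[x]-k[-1]$ is the image of $x\oplus1_a\oplus(-1_b)$ for suitable $a,b$.

It is also injective. If $x,y\in H_{2m}(E)$ have the same image, they become homotopic after adding some $(-1_k)\oplus 1_l$. We may enlarge $k$ or $l$ until $k=l$, and we may permute summands because the scalar unitary groups are connected.

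The second equivalence therefore gives a monoid isomorphism $\mathcal W(E)\cong\mathcal W(A)$. Every projection over $A$ is a summand of a trivial one, so $\mathcal W(A)=K_0(A)$. Hence $\mathcal W(E)$ is a group, and so it is the Grothendieck group $K_0(E)$. ∎

## 3. Proof of Theorem B

### Part 1

Let $\mathcal S$ be the set of elements $a-bd^{-1}b^*$ in the statement. It contains $E_{sa}$. It is a convex cone, as one sees by taking direct sums of the matrices $d$.

Suppose $\mathcal S$ is dense. Let $\Phi$ be a ucp map that agrees on $E$ with a representation $\pi$. For $z=a-bd^{-1}b^*\in\mathcal S$ we have
$$\begin{pmatrix}a-z&b\\b^*&d\end{pmatrix}\ge0.$$
Applying $\Phi$ gives $\pi(a)-\Phi(z)\ge\pi(b)\pi(d)^{-1}\pi(b)^*$, that is, $\Phi(z)\le\pi(z)$. By density this inequality holds for both $h$ and $-h$, for every $h\in A_{sa}$. Hence $\Phi=\pi$.

Conversely, suppose $\mathcal S$ is not dense. By Hahn–Banach, some nonzero bounded hermitian functional is nonnegative on $\mathcal S$. It vanishes on $E$, so after scaling it equals $\mu-\mu'$ for two distinct states. These states agree on $E$ and satisfy
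$$\mu(bd^{-1}b^*)\le\mu'(bd^{-1}b^*)\tag{3.1}$$
for all $b,d$ as in the statement.

Let $(\pi,\mathcal H,\xi)$ be the GNS representation of $\mu$. Let $F\subset\mathcal H$ be a finite-dimensional subspace with orthonormal basis $\eta_0=\xi,\eta_1,\dots,\eta_k$. Let $T\subset M_{k+1}(A)$ be the operator system of matrices whose entries, except possibly the $(0,0)$ entry, lie in $E$. Define
$$\omega(y)=\mu'(y_{00})+\sum_{(i,j)\ne(0,0)}\langle\pi(y_{ij})\eta_j,\eta_i\rangle,\qquad y\in T.$$

If $y=\left(\begin{smallmatrix}h&b\\b^*&d\end{smallmatrix}\right)\in T$ is positive and invertible, then $h\ge bd^{-1}b^*$. So (3.1) gives, with $\eta=(\eta_0,\dots,\eta_k)$,
$$\omega(y)\ge\left\langle\pi\begin{pmatrix}bd^{-1}b^*&b\\b^*&d\end{pmatrix}\eta,\eta\right\rangle\ge0.$$
By continuity $\omega$ is positive. Extend it to a positive functional on $M_{k+1}(A)$. The formula
$$\langle\Phi_F(a)\eta_j,\eta_i\rangle=\omega(a\otimes e_{ij})$$
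then defines a completely positive map $\Phi_F:A\to B(F)$ [Pa, Theorem 6.1]. On $E$ it equals the compression of $\pi$ to $F$, and $\langle\Phi_F(\cdot)\xi,\xi\rangle=\mu'$.

View the $\Phi_F$ as contractions into $B(\mathcal H)$, and let $\Phi$ be a point-weak\* cluster point as $F$ increases. Then $\Phi$ is a ucp extension of $\pi|_E$ with $\langle\Phi(\cdot)\xi,\xi\rangle=\mu'\neq\mu$. So $E$ is not hyperrigid. ∎

### Part 2

Every unital representation of $M_m(A)$ has the form $\mathrm{id}\otimes\pi$. A ucp map that agrees with it on $M_m(E)$ is an $M_m(\mathbb C)$-bimodule map, so it has the form $\mathrm{id}\otimes\Phi$. Therefore $M_m(E)$ is hyperrigid in $M_m(A)$.

Positive invertible matrices are pivots in the case $(H,1)$. So Part 1, applied to $M_m(E)$, verifies the hypothesis of Proposition 2.1. ∎

### Part 3

In $\mathbb R^3$ let
$$C=\{t:(t_1-1)^2+t_2^2=1,\ t_3=0\},\qquad z_\pm=(0,0,\pm1),\qquad X=C\cup\{z_+,z_-\}.$$
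Let $E_0\subset C(X)$ consist of the affine functions. Every point of $X$ except the origin is a peak point for $E_0$. Hence $C^*_{\rm env}(E_0)=C(X)$. The negative indices $(q_0,q_+,q_-)$ on the three components identify $\mathcal V_0(C(X))$ with $\mathbb N^3$.

For $x\in H_m(E_0)$, let $N_0$ and $N_\pm$ be the negative spectral subspaces of $x(0)$ and $x(z_\pm)$. Orthogonal projection gives a map
$$\iota:N_0\to N_+\oplus N_- .$$
If $\iota(v)=0$, then $\langle x(z_\pm)v,v\rangle\ge0$. Since $2x(0)=x(z_+)+x(z_-)$, this forces $v=0$. Thus $\iota$ is injective and $q_0\le q_++q_-$. So $(1,0,0)$ is not in the image of $\mathcal V_0(E_0)$.

For non-injectivity, take $E_1=C(S^3,E_0)$. Its peak points are dense in $S^3\times X$, so its envelope is $C(S^3\times X)$. If $x\in H_m(E_1)$ has $q_0=q_+=q_-=1$, then $N_0$ and $N_\pm$ are line bundles over $S^3$. Line bundles over $S^3$ and $S^3\times[0,1]$ are trivial, and their trivializations are unique up to homotopy. Hence the image of $\iota$ defines a class
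$$h(x)\in[S^3,\mathbb{CP}^1]\cong\mathbb Z$$
that depends only on $[x]\in\mathcal V_0(E_1)$.

Let $v:S^3\to S^3\subset\mathbb C^2$ be continuous. Let $u_+,u_-$ be the columns of $T=(\frac32+vv^*)^{1/2}$, and put
$$x_v=\tfrac{1+t_3}{2}(1-u_+u_+^*)+\tfrac{1-t_3}{2}(1-u_-u_-^*).$$
Since $\|u_\pm\|^2\ge\frac32$, this matrix is invertible at $z_\pm$, with negative line $\mathbb Cu_\pm$. On $C$ it equals $1-\frac12T^2=\frac14-\frac12vv^*$, which is invertible with negative line $\mathbb Cv$. So every $x_v$ represents the trivial line bundle in the envelope.

Trivialize $N_\pm$ by the functionals $u_\pm^*$. Then $\iota(v)=Tv=\sqrt{5/2}\,v$. Thus $h(x_v)$ is the class of $v$ followed by the Hopf map, which is $\deg v$. The comparison map therefore has an infinite fibre. ∎

## 4. Proof of Theorem C

Write $\mathcal E=M_m(E)$, and let $\mathcal E_h$ be its hermitian part. Let $B$ be the set of $x\in\mathcal E$ whose kernel contains nonzero vectors $w,w'$ with $\mathcal Ew\perp w'$.

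**Lemma 4.1.** *If $B\cap\mathcal E_h$ has real codimension at least $3$ in $\mathcal E_h$, then $q:\mathcal V_0(E,m)\to\{0,\dots,nm\}$ is bijective.*

*Proof.* We first show that $Z=\{x\in\mathcal E_h:\dim\ker x\ge2\}$ has codimension at least $3$. Partition the semialgebraic set $Z\setminus B$ into finitely many smooth manifolds on which the rank is constant. Let $x$ lie in one of them, and let $P$ be the projection onto $\ker x$. Differentiating $x(t)P(t)=0$ along a curve in this manifold shows that its tangent vectors $y$ satisfy $PyP=0$. Its codimension is therefore at least $\dim_{\mathbb R}P\mathcal E_hP$.

If this dimension were at most $2$, then $P\mathcal E_hP$ would be spanned by $P$ and one hermitian operator on $\ker x$. Two orthogonal eigenvectors of that operator would show that $x\in B$, a contradiction. So $\operatorname{codim}Z\ge3$.

The forms with $q=0$, and those with $q=nm$, make up nonempty convex sets. Fix $0<k<nm$, list eigenvalues in increasing order, and put
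$$Y=\{x\in\mathcal E_h:\lambda_k(x)<\lambda_{k+1}(x)\}.$$
The complement of $Y$ is closed, semialgebraic and contained in $Z+\mathbb R1$. It thus has codimension at least $2$, so $Y$ is nonempty and path connected.

The continuous map $x\mapsto x-\frac12(\lambda_k(x)+\lambda_{k+1}(x))$ sends $Y$ into the set of invertible forms with $q=k$. Every such form lies in $Y$ and is joined to its image by a segment of such forms. This set is therefore nonempty and path connected. ∎

Since $\mathcal E_h$ is a real form of $\mathcal E$, it suffices to place $B$ in a complex algebraic subset of complex codimension at least $3$. All dimensions in the rest of this section are complex.

For $w=(w_1,\dots,w_m)\in(\mathbb C^n)^m$, let $U(w)=\operatorname{span}\{w_i\}$. Writing $EU$ for the span of all $e\xi$ with $e\in E$ and $\xi\in U$, we have
$$\mathcal Ew=(EU(w))^m.\tag{4.1}$$

### Case (b)

By (4.1), $B$ is empty.

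To check the hypothesis for $E=PC(M)P$, let $\xi,\eta$ lie in the range of $P$, with $\xi\ne0$ and $E\xi\perp\eta$. Then $\xi\bar\eta=0$, so $\eta$ vanishes on a nonempty open set. Applying polynomials in the Laplacian shows that each eigencomponent of $\eta$ vanishes there. Unique continuation gives $\eta=0$.

### Case (c)

Here $\mathcal E$ is itself the system of a connected graph. If $\mathcal Ew\perp w'$, then the coordinate supports $I,I'$ of $w,w'$ are disjoint.

The equation $xw=0$ involves only the columns of $x$ indexed by $I$. It imposes one independent condition for each vertex in or adjacent to $I$, hence at least $|I|+1$ conditions. The same holds for $w'$, with different columns. The pair of lines $([w],[w'])$ has $|I|+|I'|-2$ parameters. So $\operatorname{codim}B\ge4$.

### Case (a)

Choose a basis $1,e_1,\dots,e_g$ of $E$. A *module* will mean a finite-dimensional module over the free algebra on $e_1,\dots,e_g$. Equivalently, it is a vector space $S$ with a unital linear map $E\to\operatorname{End}S$.

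**Lemma 4.2.** *Up to isomorphism, there are only finitely many simple modules of dimension $s$ on which the words of length at most $s$ have prescribed characteristic polynomials.*

*Proof.* Ufnarovskii's theorem [Uf] says that if all nonempty words of length at most $s$ in some $s\times s$ matrices are nilpotent, then these matrices generate a nilpotent algebra. Hence the non-leading coefficients of the characteristic polynomials of these words cut out the null cone for simultaneous conjugation on $M_s(\mathbb C)^g$.

By Hilbert's theorem, the invariant ring is a finite module over the subring generated by any homogeneous invariants that cut out the null cone [DeK, Chapter 2]. So these coefficients define a map with finite fibres on $M_s(\mathbb C)^g/\!/GL_s$. The points of this quotient are the isomorphism classes of semisimple modules [Art]. ∎

By (4.1), case (a) follows from the next proposition.

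**Proposition 4.3.** *Let $m\ge2n-1$. The set of $x\in\mathcal E$ that annihilate some $w$ with $0\ne U(w)\ne\mathbb C^n$ has codimension at least $3$.*

*Proof.* Consider the proper nonzero subspaces $U$ with fixed values of
$$u=\dim U,\qquad \delta=\dim EU-u.$$
Since $E$ is unital and irreducible, $\delta\ge1$.

A splitting $\mathbb C^n=F\oplus Q$ makes $F$ a module: apply $e\in E$ and then project along $Q$. Call the splitting *adapted* to $U$ if $U\subset F$ and $EU=U\oplus Q$. In that case $U$ is a submodule of $F$. The splittings adapted to a given $U$ form a variety of dimension
$$\delta u+\delta(n-u-\delta)=\delta(n-\delta).\tag{4.2}$$

Call $U$ *exceptional* if, for some adapted splitting and some simple module $S$,
$$j:=\dim\operatorname{Hom}(U,S)>\delta\dim S.$$
Here $\operatorname{Hom}$ denotes module maps. This is a constructible condition on $U$, by Chevalley's theorem. It implies $j\ge2$, and by Schur's lemma there is a surjection $U\to S^j$.

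*Step 1: only finitely many modules $S$ occur.* Let $\omega$ be a word of length $l\le\dim S$. Apply its letters successively to $\xi\in U$, using their original action on $\mathbb C^n$. Requiring the result to stay in $U$ costs at most $\delta$ linear conditions per letter. So the module action of $\omega$ agrees with its original action on a subspace $U'\subset U$ of codimension at most $l\delta<j$.

Let $\lambda$ be an eigenvalue of $\omega$ on $S$. On the module $U$, the cokernel of $\omega-\lambda$ has dimension at least $j$. Hence so does its kernel, which therefore meets $U'$ nontrivially. Thus $\lambda$ is an eigenvalue of the fixed $n\times n$ matrix $\omega$.

This leaves finitely many possible characteristic polynomials. Since $\dim S\le n$, Lemma 4.2 proves the claim.

*Step 2: exceptional subspaces contribute codimension at least $4$.* Suppose $xw=0$ and $U(w)$ is exceptional. Apply a module surjection $U(w)\to S^2$ to the components of $w$. We obtain $z\in(S^2)^m$ whose components span $S^2$ and which satisfies $xz=0$ in the module action.

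For each spanning tuple $z$, the map $x\mapsto xz$ from $\mathcal E$ to $(S^2)^m$ is onto. So for fixed $S$, the pairs $(z,x)$ with $xz=0$ form a variety of dimension at most $\dim\mathcal E$. The group $GL_2=\operatorname{Aut}(S^2)$ acts freely on each fibre of the projection to $x$. The image of this projection therefore has codimension at least $4$. By Step 1, there are only finitely many such images.

*Step 3: the non-exceptional subspaces form a set of dimension at most $\delta(2n-3)$.* Count the triples $(F,Q,U)$ with $U$ non-exceptional and $(F,Q)$ adapted to $U$. Splittings with $\dim Q=\delta$ have $2\delta(n-\delta)$ parameters.

For a fixed splitting, the Zariski tangent space at $U$ to the variety of submodules of $F$ embeds in $\operatorname{Hom}(U,F/U)$. Let $S_i$ be the composition factors of $F/U$. Then
$$\dim\operatorname{Hom}(U,F/U)\le\sum_i\dim\operatorname{Hom}(U,S_i)\le\delta\sum_i\dim S_i=\delta(n-\delta-u).$$
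Subtracting the fibre dimension (4.2), the set of non-exceptional $U$ has dimension at most
$$2\delta(n-\delta)+\delta(n-\delta-u)-\delta(n-\delta)=\delta(2n-2\delta-u)\le\delta(2n-3).$$

*Step 4: conclusion.* Given $U$, the lines $[w]$ with $U(w)=U$ have at most $mu-1$ parameters. By (4.1), the equation $xw=0$ imposes $m(u+\delta)$ independent conditions. So the non-exceptional subspaces contribute codimension at least
$$m(u+\delta)-(mu-1)-\delta(2n-3)=1+\delta(m-2n+3)\ge3 .\qquad∎$$

### Sharpness

Let $E\subset M_n(\mathbb C)$ be spanned by $1$ and the matrix units in the first row and column. This system is irreducible. Every $x\in H_m(E)$ has a compression of the form $d\otimes1_{n-1}$ to a subspace of codimension $m$. By interlacing,
$$(n-1)q(d)\le q(x)\le(n-1)q(d)+m.$$
If $m\le n-3$, the value $q(x)=n-2$ is impossible. This completes the proof of Theorem C. ∎

There is no analogue of (a) for general reducible systems. The system $\{x\in\mathbb C^4:x_1+x_3=x_2+x_4\}$ of [S4] has envelope $\mathbb C^4$, but it misses the indices $(0,m,0,m)$ at every size $m$.

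## 5. Recovering K-theory from truncations

A truncation of an invertible element need not be invertible: the truncated shift is nilpotent. We therefore test invertibility only against elements of bounded Lipschitz seminorm.

### The groups

A *metric operator system* is an operator system $E$ with a seminorm $L:E\to[0,\infty]$ such that $L(1)=0$ and $L(x^*)=L(x)$. Define the *complexity* of $x\in M_m(E)$ by
$$\kappa(x)=\max\{m,\ \|x\|,\ \max_{i,j}L(x_{ij})\}.$$
For $x,y\in M_m(E)$, the inequality $y\ge x^*x$ depends only on the operator system. It is equivalent to $\left(\begin{smallmatrix}y&x^*\\x&1\end{smallmatrix}\right)\ge0$.

Let $r,R\ge1$. Call $x\in M_m(E)$ *$(r,R)$-regular* if $\kappa(x)\le r$ and every self-adjoint $y\in M_m(E)$ with $\kappa(y)\le R$ satisfies
$$y\ge x^*x\ \text{ or }\ y\ge xx^*\quad\Longrightarrow\quad y\ge 1/r.$$

Let $K_p^{r,R}(E,L)$ be the abelian group generated by the $(r,R)$-regular matrices, taken self-adjoint if $p=0$, subject to these relations:

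- **(R1)** $[1]=0$.
- **(R2)** $[x\oplus x']=[x]+[x']$ whenever all three matrices are generators.
- **(R3)** $[x]=[x']$ whenever the segment from $x$ to $x'$ consists of generators.

For $s\ge r$, every $(r,R)$-regular matrix is $(s,R)$-regular. Put
$$K_p^{r,s,R}(E,L)=\operatorname{im}\big(K_p^{r,R}(E,L)\to K_p^{s,R}(E,L)\big).$$

### Approximating sequences

A unital C\*-algebra $A$ with such a seminorm $L$ is a *compact quantum metric space* [R1] if $\mathcal A=\{L<\infty\}$ is dense and $\{L\le1\}$ is totally bounded modulo scalars.

An *approximating sequence* for $(A,L)$ consists of metric operator systems $(E_\nu,L_\nu)$ and ucp maps $\phi_\nu:A\to E_\nu$ with the following properties.

1. $L_\nu\circ\phi_\nu\le L$.
2. $\|\phi_\nu(a)\|\to\|a\|$ for every matrix $a$ over $A$.
3. There are $\epsilon_\nu\to0$ such that each $x\in E_\nu$ with $L_\nu(x)\le1$ is within $\epsilon_\nu$ of some $\phi_\nu(a)$ with $L(a)\le2$.

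**General truncations.** Represent $A$ faithfully and unitally, and let $P_\nu\to1$ strongly be finite-rank projections. Put $E_\nu=P_\nu AP_\nu$, let $\phi_\nu$ be the compression, and set
$$L_\nu(x)=\inf\{L(a):\phi_\nu(a)=x\}.$$
Conditions 1–3 are immediate. For instance, Theorem D recovers $K^0(\mathbb{RP}^3)=\mathbb Z\oplus\mathbb Z/2$ from every sufficiently large Laplace truncation of $\mathbb{RP}^3$.

**Tori.** For Dirac truncations of $\mathbb T^d$, take instead $L_\nu(x)=\|[P_\nu DP_\nu,x]\|$. Leimbach and van Suijlekom [LvS] construct ucp maps $\psi_\nu:E_\nu\to C(\mathbb T^d)$ such that $\phi_\nu$ and $\psi_\nu$ contract the seminorms and
$$\|\psi_\nu\phi_\nu(a)-a\|\le\epsilon_\nu L(a),\qquad\|\phi_\nu\psi_\nu(x)-x\|\le\epsilon_\nu L_\nu(x),\qquad\epsilon_\nu\to0.$$
These estimates imply conditions 1–3. So Theorem D recovers $K^p(\mathbb T^d)=\mathbb Z^{2^{d-1}}$ from the truncated spectral triple alone.

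### Comparing regularity with invertibility

Below, $o(1)$ denotes a quantity that tends to zero as $\nu\to\infty$, uniformly over matrices of bounded complexity.

Matrices over $A$ of bounded complexity form a totally bounded set. Since the $\phi_\nu$ are complete contractions, condition 2 holds uniformly on this set. Applying it also to scalar shifts of a self-adjoint $h$, we get
$$\|\phi_\nu(a)\|=\|a\|+o(1),\qquad\min\sigma(\phi_\nu(h))=\min\sigma(h)+o(1).\tag{5.1}$$

Let $x$ be a matrix over $E_\nu$ of bounded complexity. Applying condition 3 entrywise, choose a *lift* $\hat x$ over $A$, self-adjoint if $x$ is, with
$$\phi_\nu(\hat x)=x+o(1),\qquad L(\hat x_{ij})\le2\kappa(x).$$
Each entry of $\hat x$ is a scalar plus an element of bounded norm. The scalar is bounded too, since $\phi_\nu$ is unital. Hence (5.1) applies to lifts and gives $\kappa(\hat x)\le2\kappa(x)$ for large $\nu$.

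For a matrix $a$ over $A$, put $g(a)=\|a^{-1}\|^{-2}$, with $g(a)=0$ if $a$ is not invertible. This is the largest scalar lower bound common to $a^*a$ and $aa^*$.

**Lemma 5.1.** *For each $t\ge1$ there are $R_0(t)$ and $\eta>0$, depending only on $(A,L)$ and $t$, such that the following hold for each fixed $R$ and all large $\nu$.*

- *(a) If $R\ge R_0(t)$ and $x$ is $(t,R)$-regular over $E_\nu$, then $g(\hat x)\ge1/(2t)$.*
- *(b) If $\kappa(a),\kappa(x)\le t$, $g(a)\ge2/t$ and $\|x-\phi_\nu(a)\|\le\eta$, then $x$ is $(t,R)$-regular.*

*Proof.* (a) Put $\epsilon=1/(8t)$. The matrices $b=a^*a$ and $b=aa^*$ with $\kappa(a)\le2t$ form a totally bounded set. So there is a finite set of self-adjoint matrices over $\mathcal A$ that contains, for each such $b$, a matrix $h$ with
$$b+\epsilon\le h\le b+3\epsilon.$$
Let $R_0(t)$ be the largest complexity in this finite set.

Take $b=\hat x^*\hat x$. For large $\nu$, the Kadison–Schwarz inequality gives
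$$\phi_\nu(h)\ge\phi_\nu(\hat x)^*\phi_\nu(\hat x)+\epsilon\ge x^*x .$$
Since $\kappa(\phi_\nu(h))\le R$, regularity gives $\phi_\nu(h)\ge1/t$. Then $h\ge1/t-\epsilon$ by (5.1), so $b\ge1/(2t)$. The same argument applies to $\hat x\hat x^*$.

(b) Suppose $y\ge x^*x$ and $\kappa(y)\le R$. The matrix $h=\left(\begin{smallmatrix}\hat y&a^*\\a&1\end{smallmatrix}\right)$ has bounded complexity, and $\phi_\nu(h)\ge-\eta-o(1)$. By (5.1), $h\ge-2\eta$ for large $\nu$. Hence
$$\hat y\ge\frac{a^*a}{1+2\eta}-2\eta\ge\frac3{2t},$$
provided $\eta$ is small in terms of $t$. Therefore $y=\phi_\nu(\hat y)+o(1)\ge1/t$. The case $y\ge xx^*$ is the same. ∎

### Proof of Theorem D

The group $K_p(A)$ is presented by the invertible matrices over $\mathcal A$, self-adjoint if $p=0$, with relations (R1)–(R3). Indeed, by density, every path component contains such a matrix, and any path between two of them can be replaced by a polygonal path with vertices over $\mathcal A$. If $p=0$, all matrices below are self-adjoint.

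*Choice of $r$.* Let $\Gamma\subset K_p(A)$ be a finitely generated subgroup. Choose finitely many invertible matrices $b_j$ over $\mathcal A$ whose classes generate a subgroup containing $\Gamma$. Take any $r$ with $\kappa(b_j)\le r$ and $g(b_j)\ge2/r$ for all $j$.

*Choice of $s$ and $R$.* The set
$$\mathcal C=\{a:\kappa(a)\le2r,\ g(a)\ge1/(2r)\}$$
is totally bounded. Choose $a_1,\dots,a_N\in\mathcal C$ so that each $a\in\mathcal C$ is within $\frac12(2r)^{-1/2}$ of some $a_i$. On the segment between them, $\kappa\le2r$ and $g\ge1/(8r)$.

The kernel of the map $\mathbb Z^N\to K_p(A)$, $(n_i)\mapsto\sum n_i[a_i]$, is finitely generated. So all relations among the $[a_i]$ follow from a finite set $\mathcal R$ of instances of (R1)–(R3). Take any $s\ge16r$ such that all matrices occurring in $\mathcal R$, including those on its segments, satisfy $\kappa\le s$ and $g\ge2/s$. Take any $R\ge\max\{R_0(r),R_0(s)\}$, and let $\nu$ be large.

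*The comparison map.* By Lemma 5.1(a), lifts of $(s,R)$-regular matrices satisfy $g\ge1/(2s)$. Their classes in $K_p(A)$ are thus unchanged by perturbations of norm less than $(2s)^{-1/2}$. By (5.1),
$$\hat1=1+o(1),\qquad\widehat{x\oplus x'}=\hat x\oplus\hat x'+o(1),\qquad\|\hat x-\hat x'\|=\|x-x'\|+o(1).$$
So $[x]\mapsto[\hat x]$ respects (R1) and (R2). It respects (R3) as well, as one sees by subdividing the segment. We obtain a homomorphism
$$\theta:K_p^{s,R}(E_\nu,L_\nu)\to K_p(A).$$
Moreover, if $\kappa(a)\le s$ and $g(a)\ge2/s$, then $\phi_\nu(a)$ is a generator by Lemma 5.1(b). Its lift is $a+o(1)$, so $\theta[\phi_\nu(a)]=[a]$.

*The image.* By Lemma 5.1(b), each $\phi_\nu(b_j)$ is $(r,R)$-regular. Hence $\theta(K_p^{r,s,R})$ contains $\Gamma$.

*Injectivity on $K_p^{r,s,R}$.* Let $x$ be $(r,R)$-regular. By Lemma 5.1(a), $\hat x\in\mathcal C$. Choose $a_i$ close to $\hat x$ as above. The segment from $x$ to $\phi_\nu(a_i)$ has complexity at most $2r$, and it lies within $o(1)$ of the image of the segment from $\hat x$ to $a_i$. Since $1/(8r)\ge2/s$, Lemma 5.1(b) shows that it consists of $(s,R)$-regular matrices. Hence $[x]=[\phi_\nu(a_i)]$ in $K_p^{s,R}$.

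Every element of $K_p^{r,s,R}$ therefore has the form $\sum n_i[\phi_\nu(a_i)]$. If $\theta$ annihilates it, then $\sum n_i[a_i]=0$, and this identity follows from $\mathcal R$. By Lemma 5.1(b), $\phi_\nu$ carries each relation in $\mathcal R$ to a defining relation of $K_p^{s,R}$. So the element is zero.

Thus $\theta$ embeds $K_p^{r,s,R}(E_\nu,L_\nu)$ in $K_p(A)$, with image containing $\Gamma$. When $K_p(A)$ is finitely generated, take $\Gamma=K_p(A)$. ∎
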